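\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\DeclareMathOperator{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\myr}{\mathsf{Myerson}}
\newcommand{\ea}{\mathsf{EA}}
\newcommand{\rs}{\mathsf{S}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor_G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Single-Sample Auctions for Regular Bidders beyond Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue maximization when bidders have independent, non-identical, regular value distributions and the seller sees only one sample from each. Dhangwatnotai, Roughgarden and Yan showed that one sample yields a constant fraction of Myerson's revenue if the feasible sets form a matroid. Beyond matroids their auction fails, and the known general results need identical distributions, monotone hazard rates, or polynomially many samples. We show that one sample suffices for every downward-closed constraint that has a greedy online contention resolution scheme of constant selectability. This includes every intersection of a constant number of matroid, matching and knapsack constraints. If the selectability is $1/\alpha$, our approximation ratio is $O(\alpha)$, which matches up to a constant the guarantee that such a scheme gives to a seller who knows the distributions. For an arbitrary downward-closed constraint with correlation gap $\gamma$ and rank $r$, our ratio is $O(\gamma+\log\log^* r)$. Our auctions are universally truthful. They are obtained from the minimax theorem, and we make no claim about computational efficiency.
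\end{abstract}

\section{Introduction}
A seller who knows the distributions of the bidders' values maximizes her revenue by running Myerson's auction~\cite{Mye81}. Often she has very little data, especially when no two bidders are alike. In the most extreme model of this situation, she sees a single sample from each bidder's distribution.

Dhangwatnotai, Roughgarden and Yan~\cite{DRY15} showed that even this can be enough. Their auction maximizes welfare and uses the samples as reserve prices. It earns a constant fraction of the optimal revenue in two cases: for \emph{regular} distributions under a \emph{matroid} constraint, and for the much smaller class of \emph{monotone-hazard-rate} (MHR) distributions under any \emph{downward-closed} constraint. What can be done for non-identical regular bidders beyond matroids was left unresolved.

Many allocation problems are not matroids: ads have different lengths, jobs need several resources, and goods must be matched to buyers. When the distributions are known, such constraints are handled uniformly by the ex-ante relaxation and contention resolution~\cite{CHMS10,Yan11,CVZ14,FSZ16}. In this paper we ask whether the guarantees of that theory survive when each distribution is replaced by one sample.

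\subsection{Our Results and Techniques}
\subsubsection*{Metric and Benchmarks}
We compare the expected revenue of a single-sample auction with that of Myerson's auction for the true distributions, in the worst case over regular distributions. The two obvious approaches do not work.

\begin{itemize}
\item \textbf{Welfare is a poor guide to revenue.} The following type of example goes back to~\cite{HR09}. The seller can serve either any subset of a group of $n$ bidders, or one outside bidder. Group members have the equal-revenue distribution on $[1,\sqrt n]$, and the outsider has value $(n\ln n)/10$. The group's welfare is concentrated around $(n \ln n)/2$, so welfare maximization almost always picks the group. Yet no auction can earn more than $n$ from the group.
\item \textbf{The rounding scheme cannot be learned.} Contention resolution uses the probability with which each bidder is active. Even for graphic matroids, no scheme with a constant guarantee can work from a constant number of samples~\cite{FLT22}. Accordingly, our auctions never run such a scheme. Only the analysis uses its existence.
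\end{itemize}

We state our guarantees in terms of two standard parameters of the constraint, defined in \cref{sec:crs}: its correlation gap, and the selectability of its best greedy online contention resolution scheme (OCRS). Both are constant in the example above.

\subsubsection*{Main results}
Our main result (\cref{sec:main}) answers the question for all constraints with a greedy OCRS.

\begin{theorem*}[Informal]
If the constraint has a $(1/\alpha)$-selectable greedy OCRS, then there is a truthful single-sample auction with revenue $\Omega(1/\alpha)\cdot\myr$ for all independent regular bidders.
\end{theorem*}

The ratio is therefore constant for any intersection of a constant number of matroids, matchings and knapsacks, and it is $O(p)$ for an intersection of $p$ matroids. Offline rounding is almost as good.

\begin{theorem*}[Informal]
For every downward-closed constraint with correlation gap $\gamma$ and rank $r$, there is a truthful single-sample auction with approximation ratio $O(\gamma+\log\log^* r)$ for all independent regular bidders.
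\end{theorem*}

This also covers, for example, packing constraints of bounded column sparsity~\cite{CVZ14}. In \cref{sec:nosample} we show that no samples are needed if every bidder shares his distribution with another bidder.

Our results have two limitations. They do not give a constant ratio for constraints with unbounded correlation gap, a case that remains open. They are also information-theoretic, and the constants are large.

\subsubsection*{Techniques}
By the minimax theorem, we may give the seller a prior over profiles of distributions. This prior can correlate the bidders arbitrarily, so she may be unable to learn any one distribution. We split Myerson's revenue into three parts and charge each part to a different auction.

The first part comes from values that are not far above the sample. It is collected by marking up the sample with a multiplier from a geometric ladder.

For the remaining values, consider the unknown prices $y$ that would clear the market if supply were multiplied by $k$. We use half of the bidders only as a source of information. Every other bidder faces a \emph{gate}, which is roughly the lowest price $a$ such that, if his value were $a$, the posterior mean of $y_i$ would be at most $a/2$. A leave-one-out argument shows that the revenue lost below the gates is at most a constant times the price of one feasible set. Above the gates, the total posted-price revenue is $O(k\gamma)\cdot\myr$. We then run an ascending clock that halves this quantity in every round. The revenue of the bidders who leave in any one round can be collected by stopping the clock and pricing for a profile drawn from the posterior. This second part thus costs a factor $O(\log(k\gamma))$.

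The third part is the price of one feasible set. If it is still large when supply is multiplied by $k$, then the market keeps substantial welfare when only a $1/k$ fraction of the bidders show up. VCG on a random subset of the bidders turns this welfare into revenue, unless the welfare of the full market is much larger still. Heavy tails can cause exactly that, so we cap the bids with a second system of gates.

\subsection{Related Work}
The first strand of related work concerns auctions with one sample or none. The closest paper is~\cite{DRY15}. Beyond matroids, constant ratios are known for matching markets with identically distributed bidders~\cite{DHKN11,RTY12}, and for downward-closed constraints when bidders are identically distributed or are assigned to their roles at random and cannot be told apart~\cite{DHY15}. Single-sample prophet inequalities give revenue guarantees for identical regular or non-identical MHR distributions~\cite{AKW14,CFPP21}. Such inequalities have recently been proved for all matroids~\cite{Ope26} and for subadditive buyers~\cite{CD26}. They concern welfare, which for regular bidders does not determine revenue. A particular constraint may admit a tailored argument, but we know of no earlier general single-sample guarantee for non-identical regular bidders beyond matroids whose ratio is independent of the size of the market.

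A second strand asks how many samples are needed for nearly optimal revenue. The answer is polynomial in the number of bidders, even for one item~\cite{CR14,GHZ19}, and polynomially many samples suffice under downward-closed constraints~\cite{DHP16,CHMY22}.

Finally, our proof uses several known ideas. Splitting the bidders at random is standard~\cite{GHK06}. Guruganesh, Mehta, Wang and Wang~\cite{GMWW24} use a geometric ladder of multipliers on the second-highest bid, together with the bound of monopoly revenue by the median (see also~\cite{ADMW13}); we use both, and apply the ladder to the sample. Acting on a draw from the posterior is Thompson sampling~\cite{Tho33}, and leave-one-out arguments are classical in learning theory~\cite{HLW94}. The link between VCG on a random subset and the marginal welfare of a bidder is used in~\cite{Ezr26} for consumer surplus.

\section{Preliminaries}\label{sec:prelim}
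There are $n$ bidders and a publicly known downward-closed family $\cF$ of feasible sets that contains all singletons. Its rank $r$ is the size of a largest feasible set, and $P$ is the convex hull of the indicator vectors of feasible sets. For $w\in\mathbb{R}_+^n$ we write
\[
\|w\|=\max_{S\in\cF}\sum_{i\in S}w_i=\max_{x\in P}\langle x,w\rangle .
\]
This function is monotone, subadditive and convex. By Jensen's inequality, replacing a random vector by a conditional expectation of it cannot increase its expected norm. Products of vectors are taken coordinatewise. For example, $v\cdot\one[v<f]$ has coordinates $v_i\one[v_i<f_i]$.

\subsection{Regularity}
Bidder $i$ has value $v_i=V_i(u_i)$, where the quantiles $u_i$ are independent and uniform on $(0,1)$, and $V_i$ is positive and nonincreasing. The distribution is \emph{regular} if the revenue curve $R_i(u)=uV_i(u)$ is concave and tends to $0$ as $u\to0$. We extend $R_i$ to $[0,1]$ by continuity. Point masses and truncated equal-revenue distributions are regular. We write $D$ for the profile of distributions, and the seller sees an independent copy $s$ of $v$. Let
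\[
q_i(p)=\Pr[v_i\ge p],\qquad \rho_i(p)=p\,q_i(p),\qquad m_i=V_i(1/2),\qquad \varphi_i=\max\{R_i'(u_i),0\}.
\]
Concavity gives $\varphi_i\le v_i$. By Myerson's theorem~\cite{Mye81}, the optimal revenue is $\myr=\E\|\varphi\|$.

\begin{lemma}\label{lem:reg}
A regular distribution satisfies the following.
\begin{enumerate}
\item $\rho(p)\le R(q(p))\le m$ for all $p$, and $V(1/4)\le 4m$. Also $\rho(p)\to0$ as $p\to\infty$.
\item $\Pr[v<p]\le p/m$ for all $p$.
\item If $p>m$, then $\rho(a)\le2\rho(p)$ for all $a\ge p$. Moreover $q(4p)\le q(p)/2$ and $\E[\varphi\one[v\ge p]]\le2\rho(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $R$ is concave and nonnegative, $R(u')\ge\frac{1-u'}{1-u}R(u)$ whenever $u\le u'$. Thus $R(u)\le2R(1/2)=m$ for $u\le1/2$. For $u\ge1/2$ we have $R(u)\le V(u)\le m$. By continuity, $V(q(p))\ge p$ if $q(p)>0$, with equality if also $q(p)<1$. This proves Statement 1.

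For $u\ge1/2$ we have $V(u)\ge R(u)\ge(1-u)m$, and for $u\le1/2$ we have $V(u)\ge m$. So $v<p$ implies $1-u<p/m$, which proves Statement 2.

If $p>m$, then $q(p)\le1/2$ and $\max_{u\le q(p)}R(u)\le2R(q(p))=2\rho(p)$. This maximum bounds $\rho(a)$ for $a\ge p$, and it equals $\E[\varphi\one[v\ge p]]$. Taking $a=4p$ gives the bound on $q(4p)$.
\end{proof}

\subsection{The Ex-Ante Relaxation}\label{sec:crs}
Let $\rs(x)$ be the random set that contains each $i$ independently with probability $x_i$. The \emph{correlation gap} of $\cF$ is the least $\gamma\ge1$ such that
\[
\E\|w\cdot\one_{\rs(x)}\|\ge\langle x,w\rangle/\gamma\qquad\text{for all }x\in P,\ w\in\mathbb{R}_+^n .
\]
A \emph{$(1/\alpha)$-selectable greedy OCRS}~\cite{FSZ16} assigns to every $x\in P$ a random downward-closed family $\cF_x\subseteq\cF$ such that each $i$ is selectable for $\rs(x)$ with probability at least $1/\alpha$. Here $i$ is \emph{selectable} for a set $A$ if $I\cup\{i\}\in\cF_x$ for all $I\in\cF_x$ with $I\subseteq A$. This does not depend on whether $i\in A$, so greedy selection shows that $\gamma\le\alpha$. Feldman, Svensson and Zenklusen~\cite{FSZ16} prove that $\alpha=O(1)$ for any intersection of a constant number of matroid, matching and knapsack constraints, and that $\alpha\le e(p+1)$ for an intersection of $p$ matroids.

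The \emph{ex-ante revenue} is $\ea=\max_{x\in P}\sum_iR_i(x_i)$. It satisfies
\begin{equation}\label{eq:ea}
\|m\|\le2\,\ea\qquad\text{and}\qquad\ea\le\gamma\cdot\myr .
\end{equation}
For the first inequality, take $x=\one_S/2$ for $S\in\cF$. For the second, post the prices $V_i(x_i)$ and serve the most profitable feasible set of bidders who accept.

The next two lemmas are proved in \cref{app:missing}. The first gives market-clearing prices for a $k$-fold supply.

\begin{lemma}\label{lem:prices}
For every regular profile and every $k\ge1$, there are $x\in kP\cap[0,1]^n$ and $y\in\mathbb{R}_+^n$ with the following properties, where $b_i=\max_{u\le x_i}R_i(u)$.
\begin{enumerate}
\item If $u_i<x_i$ then $v_i\ge y_i$, and if $u_i>x_i$ then $v_i\le y_i$.
\item $\langle x,y\rangle=k\|y\|$.
\item $x_iy_i\le b_i$, and $\rho_i(p)\le b_i$ for all $p>y_i$. Also $\sum_ib_i\le k\cdot\ea$, and hence $\|y\|\le\ea$.
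\end{enumerate}
\end{lemma}

The second says that contention can be resolved so that bidders with very small quantiles are rarely left out.

\begin{definition}[Coverability]
For $\lambda\ge1$, the family $\cF$ is \emph{$\lambda$-coverable} if for every $x\in P$ there is a measurable map $z:(0,1)^n\to P$ such that, for uniform $u$ and every $i$,
\[
\E\Big[\frac1{u_i}\cdot\one\big[u_i\le x_i\text{ and }z_i(u)<1/\lambda\big]\Big]\le\lambda .
\]
\end{definition}

\begin{lemma}\label{lem:cover}
Every $\cF$ is $8\gamma(1+\log^*r)$-coverable. If $\cF$ has a $(1/\alpha)$-selectable greedy OCRS, then it is $3\alpha$-coverable.
\end{lemma}

\subsection{The Grid Auctions}
Let $G=\{4^j:j\in\mathbb{Z}\}$, and let $\fl{a}$ be the largest element of $G$ that is at most $a$. A \emph{deterministic grid auction} consists of thresholds $\tau_i\in G\cup\{0,\infty\}$, where $\tau_i$ is a function of the rounded samples and of the rounded bids of the other bidders. The set of bidders whose bids meet their thresholds must always be feasible. These bidders win and pay their thresholds. A \emph{grid auction} is a probability distribution over deterministic grid auctions. It is universally truthful and ex-post individually rational. Every feasible allocation rule that uses only rounded data and is monotone in each bid defines a grid auction. Ties between feasible sets are always broken by a fixed order.

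\section{Main Result: One Sample per Bidder}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $\cF$ have correlation gap $\gamma$ and be $\lambda$-coverable. There is a grid auction, depending only on $\cF$, whose expected revenue on every regular profile is at least
\[
\Omega\Big(\frac1{\gamma+\log\lambda}\Big)\cdot\myr .
\]
\end{theorem}

Together with \cref{lem:cover}, this gives the results stated in the introduction.

\begin{corollary}\label{cor:main}
Every downward-closed $\cF$ has a universally truthful single-sample auction with approximation ratio $O(\gamma+\log(2+\log^*r))$ for independent regular bidders. If $\cF$ has a $(1/\alpha)$-selectable greedy OCRS, then there is one with ratio $O(\alpha)$.
\end{corollary}

Before proving \cref{thm:main}, we reduce it to a Bayesian statement.

\begin{lemma}\label{lem:minimax}
Suppose that for every finitely supported prior over regular profiles, some grid auction earns at least $1/C$ times the expectation of $\myr$ under the prior. Then a single grid auction earns at least $\myr/C$ on every regular profile.
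\end{lemma}
\begin{proof}
Give $G\cup\{0,\infty\}$ its compact order topology. The deterministic grid auctions form a closed subset of a countable product of copies of this space, because a comparison of a threshold with a fixed rounded bid is a continuous function of the threshold. On a fixed profile the revenue is $\sum_i\E[\rho_i(\tau_i)]$, where $\rho_i(0)=\rho_i(\infty)=0$. It is continuous by \cref{lem:reg}(1) and dominated convergence. Hence the grid auctions form a weakly compact convex set on which revenue is continuous and affine.

For each profile, the auctions that earn at least $\myr/C$ form a closed set. Any finitely many of these sets intersect, since otherwise a separating hyperplane would give a prior that violates the hypothesis. By compactness, they all intersect.
\end{proof}

For the rest of this section we fix a finitely supported prior over $D$. Expectations include the draw of $D$, and $\myr$ and $\ea$ denote their expectations under the prior. The quantities $q_i,\rho_i,m_i,x_i,y_i,b_i$ are functions of $D$. We let $B$ be the largest expected revenue of a grid auction under the prior. Our goal is to show that $\myr\le O(\gamma+\log\lambda)\cdot B$.

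\subsection{Marking Up the Sample}
For an integer $h\ge1$, the \emph{floor} of bidder $i$ is $f_i=4^h\fl{s_i}$. Note that $f_i>s_i$.

\begin{lemma}\label{lem:markup}
$\E\|v\cdot\one[v<f]\|\le4(h+1)B$ and $\E\|m\|\le32B$.
\end{lemma}
\begin{proof}
Post the prices $p_i=4^j\fl{s_i}$ and serve the most profitable feasible set of bidders who accept. This shows that $\E\|p\cdot\one[v\ge p]\|\le B$. So for each $j=0,\dots,h-1$, the bidders with $\fl{v_i}=4^j\fl{s_i}$ contribute at most $4B$ to the first norm. Since $s$ and $v$ are exchangeable, the case $j=0$ also gives
\[
\E\|v\cdot\one[v\le s]\|=\E\|s\cdot\one[s\le v]\|\le4B .
\]
This accounts for the bidders with $v_i<\fl{s_i}$. It also shows that $\E\|\min(s,v)\|\le8B$. Given $D$, we have $\min(s_i,v_i)\ge m_i$ with probability at least $1/4$, so the second bound follows from Jensen's inequality.
\end{proof}

\subsection{The Gates}
Fix parameters $(k,h)$. For each $D$, fix $x,y,b$ as in \cref{lem:prices}, and let $Y=y+m$.

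Each bidder independently becomes a \emph{scout} or a \emph{contender}, with probability $1/2$ each. Scouts never win. For each bidder the seller also forms a \emph{record} $Z_i\in G\times G$, using independent coins:
\begin{itemize}
\item With probability $1/2$ the record is \emph{faithful}, and $Z_i=(f_i,\fl{v_i})$.
\item Otherwise $Z_i=(4^{-J-J'}\ell,\ 4^{-J}\ell)$, where $\ell=\fl{\min(s_i,v_i)}$ and $J,J'$ are independent with $\Pr[J=j]=\Pr[J'=j]=\frac34\cdot4^{-j}$ for $j\ge0$.
\end{itemize}
The second kind of record will control bidders whose samples happen to be far below their medians. Let $\kappa_i(f,a)=\Pr[Z_i=(f,a)\mid D]$. Let $O_i=Z_i$ for a scout and $O_i=\bot$ for a contender. Given $D$, the $O_i$ are independent.

\begin{definition}[Gates]
A pair $f\le a$ in $G$ is \emph{open} for bidder $i$ if
\begin{equation}\label{eq:open}
\E[Y_i\,\kappa_i(f,a)\mid O_{-i}]\le\frac a2\cdot\E[\kappa_i(f,a)\mid O_{-i}] .
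\end{equation}
Let $t_i(f)$ be the least $a\ge f$ for which $(f,a)$ is open, or $\infty$ if there is none. The \emph{gate} of bidder $i$ is $t_i=t_i(f_i)$.
\end{definition}

The gate is defined for scouts as well as contenders, and it depends only on the prior, $O_{-i}$ and $f_i$. (If $O_{-i}$ has probability zero, we set $t_i=\infty$.) Let $\cU=\{i:f_i\le v_i<t_i\}$ be the set of \emph{blocked} bidders, and let $\cA$ be the set of scouts with faithful records.

The role and the coins of bidder $i$ are independent of $D$, of all values and samples, and of $O_{-i}$. Hence, for every nonnegative $X_i$ determined by $D$, the quantiles of all values and samples, and $O_{-i}$,
\begin{equation}\label{eq:loo}
\E[X_i]=4\E\big[X_i\one[i\in\cA]\big]=2\E\big[X_i\one[i\text{ is a contender}]\big].
\end{equation}
The first lemma bounds what is lost below the gates.

\begin{lemma}\label{lem:blocked}
$\E\|v\cdot\one_{\cU\cap\cA}\|\le8\E\|Y\|$.
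\end{lemma}
\begin{proof}
If $i\in\cU\cap\cA$, then $O_i=(f_i,\fl{v_i})$ and this pair is not open. By Bayes' rule,
\[
\E[Y_i\mid O]=\frac{\E[Y_i\kappa_i(f,a)\mid O_{-i}]}{\E[\kappa_i(f,a)\mid O_{-i}]}>\frac a2\qquad\text{on the event }O_i=(f,a)\text{ with }(f,a)\text{ not open}.
\]
So $v_i\le8\E[Y_i\mid O]$ for all $i\in\cU\cap\cA$. The conditioning is the same for all bidders, so Jensen's inequality finishes the proof.
\end{proof}

The second lemma bounds what passes the gates. Define
\[
T=\E\sum_i\rho_i(t_i)\one[t_i>m_i]\qquad\text{and}\qquad\Delta=\E\sum_im_i\one[t_i\le m_i].
\]

\begin{lemma}\label{lem:mass}
$T\le12k\cdot\ea$ and $\Delta\le480\cdot4^{-h}k\cdot\ea$.
\end{lemma}
\begin{proof}
Sums over $f$ range over the $f\in G$ with $t_i(f)<\infty$, and inside them we abbreviate $t_i(f)$ to $t$. Let
\[
M=\E\sum_i\sum_ft\,\kappa_i(f,t).
\]

\noindent\textbf{Step (1):} We show that $M\le3k\cdot\ea$. By \eqref{eq:open} and Markov's inequality,
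\[
\E[\kappa_i(f,t)\mid O_{-i}]\le2\E\big[\kappa_i(f,t)\one[t>Y_i]\mid O_{-i}\big].
\]
Fix $D$, $i$ and $O_{-i}$, and consider $\sum_ft\,\kappa_i(f,t)\one[t>Y_i]$. Since $\rho_i(t)\le b_i$ for $t>Y_i$, faithful records contribute at most $\frac12\sum_f\Pr[f_i=f\mid D]\cdot b_i\le b_i/2$.

The other records contribute at most $\frac12\cdot q_i(t)^2\cdot\frac34\cdot\frac ft$ to $\kappa_i(f,t)$, because they need $\min(s_i,v_i)\ge t$ and $4^{-J'}=f/t$. For $t>Y_i$ we have $q_i(t)\le b_i/t$, $q_i(t)\le m_i/t\le Y_i/t$ and $t\ge\max(f,Y_i)$. So their total contribution to the sum is at most
\[
\frac38\sum_{f\in G}\frac{f\,b_iY_i}{\max(f,Y_i)^2}=\frac38\,b_i\sum_{f\in G}\min\Big(\frac f{Y_i},\frac{Y_i}f\Big)\le b_i .
\]
Therefore $M\le2\cdot\frac32\cdot\E\sum_ib_i\le3k\cdot\ea$.

\noindent\textbf{Step (2):} If $t>m_i$, then $\Pr[\fl{v_i}=t\mid D]\ge q_i(t)/2$ by \cref{lem:reg}(3). Faithful records alone then give $\kappa_i(f,t)\ge\frac14\Pr[f_i=f\mid D]\,q_i(t)$. Given $D$, the floor $f_i$ is independent of $O_{-i}$, so $T\le4M$.

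\noindent\textbf{Step (3):} Suppose $f\le t\le m_i$. With probability $3/16$, the larger of the quantiles of $s_i$ and $v_i$ lies in $[1/4,1/2]$. In that case $\min(s_i,v_i)\in[m_i,4m_i]$ and thus $t\le\ell\le4m_i$. The records of the second kind therefore give
\[
\kappa_i(f,t)\ge\frac12\cdot\frac3{16}\cdot\frac34\,\frac t{4m_i}\cdot\frac34\,\frac ft\ge\frac f{80\,m_i}.
\]
By \cref{lem:reg}(2), $m_i\Pr[f_i=f\mid D]\le4^{1-h}f\le320\cdot4^{-h}\,Y_i\,\kappa_i(f,t)$. Summing over $f$ and $i$ and applying \eqref{eq:open}, we get $\Delta\le160\cdot4^{-h}M$.
\end{proof}

\subsection{An Ascending Auction above the Gates}
Let $\zeta_i=\varphi_i\cdot\one[i\text{ is a contender and }m_i<t_i\le v_i]$.

\begin{lemma}\label{lem:clock}
For every integer $N\ge1$, we have $\E\|\zeta\|\le16N\cdot B+2(2^{-N}T+\Delta)$.
\end{lemma}
\begin{proof}
We first describe a clock. At stage $0$, each contender is asked for the price $p_i=t_i$. A contender is \emph{active} while he has accepted every price. The history $H$ at a stage consists of $O$, the floors of the contenders, and all answers so far. Given $H$ and $D$, the values of the active bidders are independent, and $v_i$ follows its distribution conditioned on $v_i\ge p_i$. For an active bidder and $a\in G$, define
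\[
\theta_i(p_i)=1,\qquad\theta_i(a)=\one[t_i>m_i]\cdot\frac{\rho_i(a)}{\rho_i(p_i)}\quad\text{for }a>p_i .
\]
These are functions of $H$ and $D$, and they are at most $2$ by \cref{lem:reg}(3). At the next stage, bidder $i$ is asked for the least price $p_i'>p_i$ in $G$ with $\E[\theta_i(p_i')\mid H]\le1/2$. It exists because the prior has finite support and $\rho_i$ tends to $0$. On a history of probability zero, the clock stops and nobody wins.

\noindent\textbf{Step (1):} We show that little remains at stage $N$. Let $T_j$ be the expected sum of the prices at stage $j$ of the active bidders with $t_i>m_i$, and let $T_j'$ be the same for those with $t_i\le m_i$. Then $T_0\le T$.

We claim that $T_j'\le\Delta$. Fix all the randomness except $v_i$, and let $p$ be the price of $i$ at stage $j$ in the run where he accepts everything. He is active at stage $j$ exactly when $v_i\ge p$, so he contributes $\rho_i(p)\le m_i$.

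For an active bidder,
\[
\E\big[p_i'\,\one[v_i\ge p_i']\,\one[t_i>m_i]\mid H\big]=p_i\E[\theta_i(p_i')\mid H]\le p_i/2 .
\]
Hence $T_{j+1}\le(T_j+\Delta)/2$, and so $T_N\le2^{-N}T+\Delta$. By \cref{lem:reg}(3), the expected sum of $\zeta_i$ over the bidders active at stage $N$ is at most $2T_N$.

\noindent\textbf{Step (2):} Let $L_j$ be the set of bidders who are active at stage $j$ but not at stage $j+1$. We show that $\E\|\zeta\cdot\one_{L_j}\|\le16B$. Together with Step (1) and subadditivity, this proves the lemma.

Stop the clock at stage $j$. Draw a profile $\tilde D$ from the posterior given $H$. For the active bidders, draw quantiles and values $\tilde v_i$ from $\tilde D$ conditioned on $\tilde v_i\ge p_i$, and let
\[
\eta_i=\tilde\varphi_i\cdot\one[t_i>\tilde m_i]\cdot\one[\tilde v_i<p_i'].
\]
Given $H$, the vector $\eta$ has the same law as $\zeta\cdot\one_{L_j}$, and $(\tilde D,\tilde v,\eta)$ is independent of $D$. For $a\in G$ with $p_i\le a<p_i'$, let
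\[
w_i(a)=\E\big[\eta_i\one[\fl{\tilde v_i}=a]\mid H,\tilde D\big].
\]
By \cref{lem:reg}(3), $\sum_aw_i(a)\le2p_i$. Independently for each active bidder, the seller makes a last offer $a$ with probability $w_i(a)/(2p_i)$, and otherwise rejects him. She serves the most profitable feasible set of bidders who accept, and charges them their offers. A bidder can win only by accepting every price, and in that case the run does not depend on his bid. So this is a grid auction.

Let $W_i$ be the last offer to $i$ if he accepts it, and $0$ otherwise. The revenue is $\|W\|$. Given $(H,D,\tilde D)$, the $W_i$ are independent and
\[
\Pr[W_i=a]=\frac{w_i(a)}{2p_i}\cdot\frac{q_i(a)}{q_i(p_i)}\ge\frac{w_i(a)\,\theta_i(a)}{2a}.
\]
For comparison, let $\tilde a_i=\fl{\tilde v_i}$. Independently for each $i$, set $\tilde W_i=\tilde a_i$ with probability $\eta_i\theta_i(\tilde a_i)/(8\tilde a_i)$, and set $\tilde W_i=0$ otherwise. This probability is at most $1$ because $\eta_i<4\tilde a_i$ and $\theta_i\le2$. Given $(H,D,\tilde D)$, the $\tilde W_i$ are independent, and $\Pr[\tilde W_i=a]=w_i(a)\theta_i(a)/(8a)\le\Pr[W_i=a]$ for every $a>0$. Hence $B\ge\E\|W\|\ge\E\|\tilde W\|$.

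Finally, $\E[\theta_i(a)\mid H]\ge1/2$ for $p_i\le a<p_i'$, by the choice of $p_i'$. Averaging over $D$ and the last coins gives $\E[\tilde W_i\mid H,\tilde D,\tilde v,\eta]\ge\eta_i/16$. By Jensen's inequality, $B\ge\E\|\eta\|/16$.
\end{proof}

\subsection{An Upper Bound for the Market Prices}
\begin{lemma}\label{lem:deep}
Let $k\ge8$, and let $y$ be the prices for the $k$-fold supply. Then
\[
\E\|y\|\le16\gamma B+\frac{1000\,\gamma\lambda}k\cdot\ea .
\]
\end{lemma}
\begin{proof}
In this proof, $f,t,Y,b,\cU,T,\Delta$ refer to the gates with parameters $(1,1)$, and $x^1$ is the vector of quantities used to define them. The pair $(x,y)$ refers to the $k$-fold supply. By \eqref{eq:ea}, \cref{lem:prices} and \cref{lem:mass},
\[
\E\|Y\|\le3\,\ea,\qquad\E\sum_ib_i\le\ea,\qquad2T+\Delta\le144\,\ea .
\]
Define the capped values $c_i=\min(\fl{v_i},t_i)$. Let $K_\delta$ contain each contender independently with probability $\delta$, and let $W(\delta)=\E\|c\cdot\one_{K_\delta}\|$.

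\noindent\textbf{Step (1):} We show that $W(1)\le8B+104\lambda\cdot\ea$. Every bidder satisfies at least one of four conditions.
\begin{enumerate}
\item $v_i<f_i$. These bidders contribute at most $8B$, by \cref{lem:markup}.
\item $c_i\le Y_i$. These contribute at most $\E\|Y\|\le3\,\ea$.
\item $v_i\ge t_i>Y_i$. These contribute at most $\E\sum_i\rho_i(t_i)\one[t_i>Y_i]\le\ea$.
\item $i\in\cU$ and $v_i>Y_i$.
\end{enumerate}
In the last case, $u_i\le x_i^1$ and $v_i\le b_i/u_i$. Let $z$ be the map that coverability provides for $x^1$. Separating the bidders with $z_i(u)\ge1/\lambda$ from the others, we get
\[
\sum_{i\in\cU\cap\cA}v_i\one[v_i>Y_i]\le\lambda\|v\cdot\one_{\cU\cap\cA}\|+\sum_i\frac{b_i}{u_i}\one\big[u_i\le x_i^1,\ z_i(u)<1/\lambda\big].
\]
By \cref{lem:blocked} and coverability, the right side has expectation at most $24\lambda\,\ea+\lambda\,\ea$. By \eqref{eq:loo}, the last case contributes at most $100\lambda\,\ea$.

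\noindent\textbf{Step (2):} We show that $W(1/k)\le B+W(1)/k$. Consider the auction that serves the feasible subset of $K_\delta$ with the largest total capped value. The gates of the contenders depend only on the samples and the scouts, so this rule is monotone and defines a grid auction. Let
\[
d_i=\|c\cdot\one_{K_\delta}\|-\|c\cdot\one_{K_\delta\setminus\{i\}}\| .
\]
A winner's threshold is at least his VCG payment $c_i-d_i$, and losers have $d_i=0$. Differentiating the polynomial $W$ gives $\delta W'(\delta)=\E\sum_id_i$. Hence $B\ge W(\delta)-\delta W'(\delta)$ for all $\delta\in(0,1]$. Equivalently, $-(W(\delta)/\delta)'\le B/\delta^2$. Integrating from $1/k$ to $1$ gives $kW(1/k)-W(1)\le kB$.

\noindent\textbf{Step (3):} We bound $W(1/k)$ from below. Condition on $D$, $O$ and the samples of the contenders. This fixes the gates of the contenders. Each contender independently satisfies both $i\in K_{1/k}$ and $u_i<x_i$ with probability $x_i/k$. If moreover $t_i>y_i$, then $c_i\ge y_i/4$. Since $x/k\in P$, the definition of $\gamma$ and \eqref{eq:loo} give
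\[
W(1/k)\ge\frac1{8\gamma k}\,\E\sum_ix_iy_i\one[t_i>y_i].
\]
We always have $x_iy_i\le\rho_i(y_i)\le m_i$. If $m_i<t_i\le y_i$, then also $\rho_i(y_i)\le2\rho_i(t_i)$. So the omitted terms have total expectation at most $2T+\Delta$. Using $\langle x,y\rangle=k\|y\|$, we get
\[
W(1/k)\ge\frac1{8\gamma}\Big(\E\|y\|-\frac{144}k\,\ea\Big).
\]

Combining the three steps, $\E\|y\|\le8\gamma\big(B+\frac8kB+\frac{104\lambda}k\ea\big)+\frac{144}k\ea$, which implies the lemma.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of \cref{thm:main}]
Use the gates with parameters $k=2^{18}\gamma^2\lambda$ and $h=\lceil\log_4(2^{14}\gamma k)\rceil$. Note that $h=O(1+\log(\gamma\lambda))$. Let
\[
\xi_i=\varphi_i\cdot\one[s_i\ge m_i]\cdot\one[v_i\ge f_i].
\]
Given $D$ and the quantiles of the values, $s_i\ge m_i$ holds with probability at least $1/2$. Jensen's inequality and \cref{lem:markup} give
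\[
\myr\le2\E\|\varphi\cdot\one[s\ge m]\|\le2\E\|\xi\|+8(h+1)B .
\]
Let $S^*$ be a feasible set that attains $\|\xi\|$, chosen without reference to the roles and coins. If $\xi_i>0$ and $i\notin\cU$, then $v_i\ge t_i\ge f_i>s_i\ge m_i$. In that case $\xi_i=\zeta_i$ whenever $i$ is a contender. By \eqref{eq:loo} and \cref{lem:blocked},
\begin{align*}
\E\|\xi\|&=4\E\sum_{i\in S^*\cap\cU\cap\cA}\xi_i+2\E\sum_{i\in S^*\setminus\cU}\xi_i\one[i\text{ is a contender}]\\
&\le32\E\|Y\|+2\E\|\zeta\| .
\end{align*}
\cref{lem:markup} gives $\E\|Y\|\le\E\|y\|+32B$. \cref{lem:clock} with $N=2h$ and \cref{lem:mass} give $\E\|\zeta\|\le32hB+984\cdot4^{-h}k\cdot\ea$. Substituting these bounds and \cref{lem:deep}, we obtain
\begin{align*}
\myr&\le(1024\gamma+136h+2056)B+\Big(\frac{64000\,\gamma\lambda}k+3936\cdot4^{-h}k\Big)\ea\\
&\le(1024\gamma+136h+2056)B+\frac{\ea}{2\gamma}.
\end{align*}
By \eqref{eq:ea}, the last term is at most $\myr/2$. So $\myr\le O(\gamma+\log\lambda)\cdot B$ for every prior, with an absolute constant. \cref{lem:minimax} completes the proof.
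\end{proof}

\section{Selling without Samples}\label{sec:nosample}
In the original model of~\cite{DRY15} there are no samples. Instead, the bidders are divided into public groups of size at least two, and the members of a group share an unknown distribution. The constraint need not treat the members of a group alike.

\begin{corollary}
In this model, the ratios of \cref{cor:main} are achieved by universally truthful auctions that use no samples.
\end{corollary}
\begin{proof}
Divide each group into blocks of two or three bidders. From each block, choose a uniformly random participant, and use the bid of another member as his sample. Run the auction of \cref{cor:main} for the restriction of $\cF$ to the participants. Restriction does not increase $\gamma$, $\alpha$ or $r$. The other bidders never win, so the auction is truthful. Every bidder participates with probability at least $1/3$. By Jensen's inequality, the expected optimal revenue from the participants is at least $\myr/3$.
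\end{proof}

\section{Conclusions}
We showed that one sample per regular bidder recovers, up to a constant factor, the revenue guarantee that a greedy OCRS provides under full knowledge of the distributions. For offline rounding the same holds up to an additive $O(\log\log^*r)$ in the ratio.

The main remaining question is whether a constant ratio is possible under every downward-closed constraint. The correlation gap enters our bound linearly only in \cref{lem:deep}, and all its other uses cost a logarithm. It would also be interesting to remove the dependence on $r$, and to find explicit and efficient auctions with the same guarantees.

\begin{thebibliography}{ADMW13}
\bibitem[ADMW13]{ADMW13} P.~Azar, C.~Daskalakis, S.~Micali, and S.~M. Weinberg. Optimal and efficient parametric auctions. In \emph{SODA}, 2013.
\bibitem[AKW14]{AKW14} P.~Azar, R.~Kleinberg, and S.~M. Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.
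\bibitem[CD26]{CD26} S.~Chawla and T.~Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.
\bibitem[CFPP21]{CFPP21} C.~Caramanis, M.~Faw, O.~Papadigenopoulos, and E.~Pountourakis. Single-sample prophet inequalities revisited. arXiv:2103.13089, 2021.
\bibitem[CHMS10]{CHMS10} S.~Chawla, J.~Hartline, D.~Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.
\bibitem[CHMY22]{CHMY22} Z.~Chen, Z.~Huang, D.~Majdi, and Z.~Yan. Strong revenue (non-)monotonicity of single-parameter auctions. arXiv:2205.08062, 2022.
\bibitem[CR14]{CR14} R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. In \emph{STOC}, 2014.
\bibitem[CVZ14]{CVZ14} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing}, 43(6), 2014.
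\bibitem[DHKN11]{DHKN11} N.~Devanur, J.~Hartline, A.~Karlin, and T.~Nguyen. Prior-independent multi-parameter mechanism design. In \emph{WINE}, 2011.
\bibitem[DHP16]{DHP16} N.~Devanur, Z.~Huang, and C.-A. Psomas. The sample complexity of auctions with side information. In \emph{STOC}, 2016.
\bibitem[DHY15]{DHY15} N.~Devanur, J.~Hartline, and Q.~Yan. Envy freedom and prior-free mechanism design. \emph{Journal of Economic Theory}, 156, 2015.
\bibitem[DRY15]{DRY15} P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior}, 91:318--333, 2015.
\bibitem[Ezr26]{Ezr26} T.~Ezra. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693, 2026.
\bibitem[FLT+22]{FLT22} H.~Fu, P.~Lu, Z.~G. Tang, A.~Turkieltaub, H.~Wu, J.~Wu, and Q.~Zhang. Oblivious online contention resolution schemes. In \emph{SOSA}, 2022.
\bibitem[FSZ16]{FSZ16} M.~Feldman, O.~Svensson, and R.~Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.
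\bibitem[GHK+06]{GHK06} A.~Goldberg, J.~Hartline, A.~Karlin, M.~Saks, and A.~Wright. Competitive auctions. \emph{Games and Economic Behavior}, 55(2):242--269, 2006.
\bibitem[GHZ19]{GHZ19} C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity of single-parameter revenue maximization. In \emph{STOC}, 2019.
\bibitem[GMWW24]{GMWW24} G.~Guruganesh, A.~Mehta, D.~Wang, and K.~Wang. Prior-independent auctions for heterogeneous bidders. In \emph{SODA}, 2024. arXiv:2207.09429.
\bibitem[HLW94]{HLW94} D.~Haussler, N.~Littlestone, and M.~Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Information and Computation}, 115(2), 1994.
\bibitem[HR09]{HR09} J.~Hartline and T.~Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.
\bibitem[Mye81]{Mye81} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.
\bibitem[Ope26]{Ope26} OpenAI. One sample suffices for matroid prophet inequalities against an almighty adversary. Preprint, September 2026.
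\bibitem[Roc70]{Roc70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem[RTY12]{RTY12} T.~Roughgarden, I.~Talgam-Cohen, and Q.~Yan. Supply-limiting mechanisms. In \emph{EC}, 2012.
\bibitem[Tho33]{Tho33} W.~R. Thompson. On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. \emph{Biometrika}, 25, 1933.
\bibitem[Yan11]{Yan11} Q.~Yan. Mechanism design via correlation gap. In \emph{SODA}, 2011.
\end{thebibliography}

\appendix
\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app:missing}

\begin{proof}[Proof of \cref{lem:prices}]
Set $V_i(u)=0$ for $u>1$, and maximize $\sum_i\int_1^{x_i}V_i(u)\,\mathrm{d}u$ over $x\in kP$. The objective is concave and upper semicontinuous, and it is finite on the nonempty interior of $kP$. So a maximizer $x$ exists. By the first-order optimality condition~\cite[Theorem 27.4]{Roc70}, the objective has a supergradient $y$ at $x$ such that $x$ maximizes $\langle\cdot,y\rangle$ over $kP$.

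Being a supergradient means that $V_i(u)\ge y_i$ for $u<x_i$ and $V_i(u)\le y_i$ for $u>x_i$. In particular $y\ge0$, and $y_i=0$ if $x_i>1$. Replacing $x_i$ by $\min(x_i,1)$ keeps $x$ in $kP$ and gives Statements 1 and 2.

Statement 1 implies $x_iy_i\le R_i(x_i)\le b_i$. For $p>y_i$ it implies $q_i(p)\le x_i$, so $\rho_i(p)\le R_i(q_i(p))\le b_i$. Write $b_i=R_i(x_i^*)$ with $x_i^*\le x_i$. Then $x^*/k\in P$, and $R_i(x_i^*/k)\ge b_i/k$ by concavity. Hence $\sum_ib_i\le k\cdot\ea$.
\end{proof}

\begin{proof}[Proof of \cref{lem:cover}]
Fix $x\in P$. We may ignore bidders with $x_i=0$. For a bidder $i$ we must bound
\begin{equation}\label{eq:int}
\int_0^{x_i}\Pr[z_i<1/\lambda\mid u_i=u]\,\frac{\mathrm{d}u}u .
\end{equation}
The range $u>x_i/2$ contributes at most $\ln2$. For an integer $K\ge1$, let
\[
A_K=\{j:u_j\le1-e^{-x_j/K}\}.
\]
This set contains every $j$ with $u_j\le x_j/(2K)$. The union of $K$ independent copies of $A_K$ is distributed as $\rs(\bar x)$, where $\bar x_j=1-e^{-x_j}\le x_j$.

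\noindent\textbf{Case (1):} Suppose there is a $(1/\alpha)$-selectable greedy OCRS. Go through the bidders with $u_j\le x_j$ in increasing order of $u_j/x_j$, and select them greedily subject to $\cF_x$. Let $z(u)$ be the expectation over $\cF_x$ of the indicator of the selected set. Let $g(A)$ be the probability over $\cF_x$ that $i$ is selectable for $A$. The function $g$ is nonincreasing, and $\E g(\rs(\bar x))\ge1/\alpha$. So $g(\rs(\bar x))\ge\frac1{2\alpha}$ with probability at least $\frac1{2\alpha}$. If this holds for the union of $K$ copies of $A_K$, then it holds for each copy. Therefore
\[
\Pr\Big[g(A_K)<\frac1{2\alpha}\Big]\le1-(2\alpha)^{-1/K}\le\frac{\ln(2\alpha)}K .
\]
Given $u_i=u\le x_i/2$, take $K=\lfloor x_i/(2u)\rfloor\ge x_i/(4u)$. All predecessors of $i$ lie in $A_K$, so $z_i\ge g(A_K)$, and $g(A_K)$ does not depend on $u_i$. With $\lambda=3\alpha$, the integral \eqref{eq:int} is thus at most $\ln2+2\ln(2\alpha)\le\lambda$.

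\noindent\textbf{Case (2):} Now let $\cF$ be arbitrary. Consider all maps $\sigma$ that assign to each set $A$ a point $\sigma(A)\in P$ supported on $A$. The vectors $\E\sigma(\rs(\bar x))$ form a compact, convex, downward-closed set. Its support function at $w\ge0$ is $\E\|w\cdot\one_{\rs(\bar x)}\|\ge\langle\bar x,w\rangle/\gamma$, so it contains $\bar x/\gamma$. (This is the duality of~\cite{CVZ14}.) Fix a corresponding $\sigma$.

Let $A^1,\dots,A^K$ be independent copies of $A_K$, also independent of $u$, and define
\[
z^K(u)=\E\big[\sigma(A_K\cup A^2\cup\dots\cup A^K)\mid u\big]\in P .
\]
Let $X=\sigma_i(\{i\}\cup A^1\cup\dots\cup A^K)$. Then $X\in[0,1]$ and $\E X\ge1/\gamma$. Let $g(A)=\E[X\mid A^1=A]$, which does not depend on whether $i\in A$. If $u_i\le x_i/(2K)$, then $z_i^K=g(A_K)$.

Let $\beta=\Pr[g(A^1)<\frac1{4\gamma}]$, and let $Q$ be the number of copies with $g(A^j)<\frac1{4\gamma}$. By symmetry, $\E[XQ]\le K\beta/(4\gamma)$. If $\beta>0$, this gives $\E[X\one[Q\ge K\beta/2]]\le\frac1{2\gamma}$. Since $Q$ is binomial with mean $K\beta$, the Chernoff bound yields
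\[
\frac1{2\gamma}\le\Pr[Q<K\beta/2]\le e^{-K\beta/8}.
\]
Hence $\beta\le8\ln(2\gamma)/K$.

Put $K_0=1$ and $K_{j+1}=2^{K_j}$, and let $L=\log^*r$, so that $K_L\ge r$. Let $z^\infty$ be the indicator of the bidder who minimizes $u_j/x_j$. Let $z$ be the average of the $L+1$ vectors $z^{K_0},\dots,z^{K_{L-1}},z^\infty$, and let $\lambda=8\gamma(L+1)$. We have $z_i\ge1/\lambda$ as soon as one of these vectors has $i$-th coordinate at least $\frac1{4\gamma}$.

For $j<L$, the range $x_i/(2K_{j+1})<u\le x_i/(2K_j)$ contributes at most
\[
\frac{8\ln(2\gamma)}{K_j}\cdot\ln\frac{K_{j+1}}{K_j}\le8\gamma
\]
to \eqref{eq:int}. For $u\le x_i/(2K_L)$, the probability that $z_i^\infty=0$ is at most $\sum_jx_ju/x_i\le ru/x_i$, so this range contributes at most $1/2$. The total is at most $\ln2+8\gamma L+1/2\le\lambda$.
\end{proof}

\end{document}
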